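\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Supercritical fractional NLS]{A short construction of bound states for the supercritical fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Ao, Chan, Gonz\'alez and Wei on the existence of a continuum of small positive solutions to $\Ds u+Vu=u^p$ in $\R^n$, where $p>\frac{n+2s}{n-2s}$ and $V\geq0$ decays at infinity. The whole argument is carried out on the integral equation. The radial solution for $V=0$ comes from Schauder's theorem and one energy identity. The linearization at this solution is a compact perturbation of a Wiener--Hopf operator, and its range is found by an index count and a reflection. No extension problem, bifurcation theory, unique continuation or gluing is used.
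\end{abstract}

\maketitle

\centerline{AMS subject classification: 35J61, 35R11, 45E10}

\section{Introduction}

Let $0<s<1$, $n>2s$ and $p>\frac{n+2s}{n-2s}$. Given a potential $0\leq V\in L^\infty(\R^n)$, we look for solutions of
\begin{equation}\label{problem}
\Ds u+Vu=u^p\ \text{ in }\R^n,\qquad u>0,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
As $V$ is only bounded, a solution is a continuous function satisfying the equation in the sense of distributions.

Such functions are the profiles of standing waves for the nonlinear version of Laskin's fractional Schr\"odinger equation \cite{Laskin}. The supercritical problem was solved for $s=1$ by D\'avila, del Pino, Musso and Wei \cite{ddmw}, and for $0<s<1$ by Ao, Chan, Gonz\'alez and Wei \cite{acgw}, who also give references for subcritical and critical powers. Set
\[
m=\frac{2s}{p-1},\qquad \kappa=n-2s-2m>0,\qquad p_1=\frac{n+2s-1}{n-2s-1}.
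\]
We read $p_1$ as $+\infty$ when $n\leq 2s+1$. Thus $p>p_1$ always means $\kappa>1$, which is the integrability threshold that separates the two cases in \cite{acgw}. We prove both main theorems of that paper, in the following form.

\begin{teo}\label{thm1}
Let $p>p_1$ and $V(x)=o(|x|^{-2s})$ as $|x|\to\infty$. For every small $A>0$, problem \eqref{problem} has a solution $u_A$ with $\max u_A=A$. In particular, there is a continuum of solutions, and they tend to zero uniformly as $A\to0$.
\end{teo}

\begin{teo}\label{thm2}
Let $\frac{n+2s}{n-2s}<p\leq p_1$. The same conclusion is true under each of the following conditions:
\begin{itemize}
\item[(a)] $V(x)\leq C|x|^{-\mu}$ for some $\mu>n$;
\item[(b)] $|x|^\mu V(x)-f(x/|x|)\to0$ as $|x|\to\infty$, where $n-2m<\mu\leq n$ and $f\geq0$ is a nonzero element of $L^\infty(\Sp)$.
\end{itemize}
\end{teo}

We keep the general scheme of \cite{ddmw,acgw}. After a dilation, $u$ is a perturbation of a radial solution $w$ of $\Ds w=w^p$, and for $p\leq p_1$ its center is located by a degree argument. There are three difficulties, and each is handled in a simpler way.

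The first is to find $w$ and its behavior at infinity. In \cite{acgw} this takes a uniqueness theorem in the ball based on the fractional Poho\v{z}aev identity, global bifurcation, and a Hamiltonian for the conformal extension of \cite{acdfgw}. (See the introduction of \cite{acgw} for earlier work, and \cite{YZ} for related asymptotic results.) Here $w$ is a limit of Schauder fixed points. The radial Riesz kernel is a series of exponentials with positive coefficients, so the equation becomes a system of damped second order ODEs, and the energy of this system gives all we need. The idea of replacing a nonlocal equation by an infinite ODE system appears in \cite{ode}.

The second is the linearized equation. Its treatment in \cite{acgw} relies on the theory of \cite{acdfgw}: infinite sequences of indicial roots, Green's functions of Hardy operators, and Fredholm theory in weighted $L^2$ spaces. It also uses the Joseph--Lundgren dichotomy, a rate of convergence for $|x|^mw$, strong unique continuation, and a passage from $L^2$ to $L^\infty$. We use instead Krein's classical index formula for scalar convolution equations on a half-line, applied directly in a weighted supremum norm. On radial functions the index is one and the kernel has dimension at most one, so the operator is onto. The bound on the kernel is a case of a theorem of Frank, Lenzmann and Silvestre \cite{FLS}, and we prove it in a few lines. Nonradial functions are treated by a Perron--Frobenius argument with the reflected kernel familiar from \cite{CLO}.

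The third is that the rescaled potential is large near one point. The sign of $V$ and the maximum principle take care of this, in place of the gluing system of \cite{ddmw,acgw}.

Sections 2 and 3 concern $w$, and Section 4 the linearized operator. The potential enters in Section 5. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 6 and 7; the endpoint $p=p_1$ needs no separate argument.

\section{Existence of a radial entire solution}

Write $\jx=1+|x|$, and let $If=c_{n,s}|x|^{2s-n}*f$ be the Riesz potential, which inverts $\Ds$. We use three standard properties of $I$.
\begin{itemize}
\item[(I1)] For $0<a<n-2s$, $I(|x|^{-a-2s})$ is a positive multiple of $|x|^{-a}$. Hence $|f|\leq\jx^{-a-2s}$ implies $|If|\leq C\jx^{-a}$. If also $f=o(|x|^{-a-2s})$ at infinity, then $If=o(|x|^{-a})$.
\item[(I2)] For $\alpha\geq0$, $\|If\|_{C^{\alpha+s}(B_1)}\leq C\big(\|f\|_{C^\alpha(B_2)}+(I|f|)(0)\big)$, where $C^0$ stands for $L^\infty$ (see \cite[Section 2]{Silvestre}).
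\item[(I3)] If $|f|\leq C\jx^{-m-2s}$ and $f\geq0$ a.e.\ on $\{If<0\}$, then $If\geq0$.
\end{itemize}
The last one is the maximum principle; it follows by mollifying $If$ and evaluating $\Ds$ at a negative minimum. We define $\beta>0$ by $I(|x|^{-m-2s})=\beta^{-1}|x|^{-m}$, and note that $mp=m+2s$.

\begin{proposition}\label{prop:w}
There is a positive, continuous, radially nonincreasing function $w$ such that
\[
w=I(w^p),\qquad w(0)=1,\qquad \lim_{|x|\to\infty}|x|^mw(x)=\beta^{\frac1{p-1}}.
\]
\end{proposition}

We deduce this from the next lemma, whose proof is given in Section 3.

\begin{lemma}\label{lem:energy}
Let $0<R\leq\infty$, and let $0<w\leq C\jx^{-m}$ be a continuous, radially nonincreasing solution of $w=I(\one_{B_R}w^p)$. Then $R=\infty$ and $|x|^mw\to\beta^{\frac1{p-1}}$ at infinity.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:w}]
For $0<\ve<1$, consider the closed convex set of radially nonincreasing $u\in C(\overline B_1)$ with $\ve\leq u\leq1$. The map
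\[
u\longmapsto\ve+(1-\ve)\frac{I(\one_{B_1}u^p)}{I(\one_{B_1}u^p)(0)}
\]
preserves this set, because a convolution of nonnegative radially nonincreasing functions is radially nonincreasing. It is continuous, and compact by (I2). By Schauder's theorem it has a fixed point. After a dilation, we get a radius $R_\ve$ and a radially nonincreasing $w_\ve$ with
\[
w_\ve=\ve+If_\ve,\qquad f_\ve=\one_{B_{R_\ve}}w_\ve^p,\qquad w_\ve(0)=1,
\]
where the first formula defines $w_\ve$ outside $B_{R_\ve}$.

For $|x|<R_\ve$, integrating only over $B_{|x|}$ gives $w_\ve(x)\geq c|x|^{2s}w_\ve(x)^p$. Therefore $f_\ve\leq C\jx^{-m-2s}$, uniformly in $\ve$. By (I2), along a sequence $\ve\to0$ we have $w_\ve\to w$ locally uniformly and $R_\ve\to R\in[0,\infty]$. Dominated convergence gives $w=I(\one_{B_R}w^p)$, and $R>0$ since $w(0)=1$. By (I1), $0<w\leq C\jx^{-m}$, so Lemma \ref{lem:energy} applies.
\end{proof}

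\section{A Hamiltonian and the asymptotic behavior of the solution}

For $\rho<r=|x|$, the mean of $|x-y|^{2s-n}$ over $|y|=\rho$ is $r^{2s-n}$ times an even function of $\rho/r$ that is analytic in the unit disc. By Taylor's formula averaged over spheres (Pizzetti's formula), the coefficient of $\rho^{2j}$ is a positive multiple of $\Delta^j|x|^{2s-n}$. This is positive, since
\[
\Delta|x|^{-a}=a(a+2-n)|x|^{-a-2}>0\qquad\text{for }a\geq n-2s.
\]
By symmetry, for all $\rho\neq r$ the mean is a series with positive coefficients in the functions $\min(r,\rho)^{2j}\max(r,\rho)^{2s-n-2j}$.

In the variable $t=\log r$ this reads as follows. There are $c_j>0$ such that, for $f(x)=|x|^{-m-2s}F(\log|x|)$ with $F$ bounded,
\begin{equation}\label{series}
e^{mt}If(e^t)=\sum_{j\geq0}c_j\,G_j*F(t),\qquad
G_j(t)=\frac{\min\{e^{\alpha_jt},e^{-(\alpha_j+\kappa)t}\}}{2\alpha_j+\kappa},\qquad\alpha_j=m+2j.
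\end{equation}
With $b_j=\alpha_j(\alpha_j+\kappa)$ we have
\begin{equation}\label{green}
-G_j''-\kappa G_j'+b_jG_j=\delta_0,\quad\int G_j=\frac1{b_j},\quad\int|G_j'|\leq\frac1{\sqrt{b_j}},\quad\sum_j\frac{c_j}{b_j}=\frac1\beta.
\end{equation}
The last identity is \eqref{series} for $F=1$.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Put $v(t)=e^{mt}w(e^t)$, $F=\one_{\{t<\log R\}}v^p$ and $v_j=G_j*F$. Then $F$ is bounded, the functions $F,v_j,v_j'$ vanish at $-\infty$, and
\[
v=\sum_jc_jv_j,\qquad-v_j''-\kappa v_j'+b_jv_j=F.
\]
Define
\[
H=\frac12\sum_jc_j\big((v_j')^2-b_jv_j^2\big).
\]
By \eqref{green}, the $j$-th terms of both series are bounded by $Cc_j/b_j$. So the series converge uniformly and $H$ is bounded.

Multiply the $j$-th equation by $c_jv_j'$, integrate over $(-\infty,t)$ and sum. With $t_*=\min(t,\log R)$ we get
\[
H(t)+\kappa\sum_jc_j\int_{-\infty}^t(v_j')^2
=-\sum_jc_j\int_{-\infty}^{t_*}v^pv_j'=-\frac{v(t_*)^{p+1}}{p+1}\leq0.
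\]
To justify the second equality, integrate by parts and sum under the integral against $d(v^p)$. This is legitimate because $w$ is monotone, so that $v$ is continuous and of bounded variation on $(-\infty,t_*]$.

Since $\kappa>0$ and $v_0$ is not constant, we conclude that
\[
\limsup_{t\to+\infty}H(t)<0\qquad\text{and}\qquad v_j'\in L^2(\R)\ \text{ for all }j.
\]
As $v_j''$ is bounded, $v_j'\to0$ at $+\infty$. Hence $v(t+\tau)-v(t)\to0$ for each fixed $\tau$.

Take any sequence $t_k\to+\infty$ along which $F(t_k)$ has a limit $F_\infty$. Whether or not $R$ is finite, $F(t_k+\cdot)\to F_\infty$ pointwise. Therefore
\[
v_j(t_k)\to F_\infty/b_j,\qquad v(t_k)\to F_\infty/\beta,\qquad H(t_k)\to-F_\infty^2/(2\beta).
\]
It follows that $F_\infty\neq0$. So $R=\infty$ and $F_\infty=(F_\infty/\beta)^p$, that is, $v(t_k)\to\beta^{\frac1{p-1}}$.
\end{proof}

From now on $w$ is the function of Proposition \ref{prop:w}, and $W=pw^{p-1}$. Thus $|x|^{2s}W\to p\beta$ at infinity.

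\begin{corollary}\label{cor:w}
The function $w$ is smooth, $|\nabla^kw|\leq C_k\jx^{-m-k}$ for all $k$, and
\[
\nabla w=I(W\nabla w),\qquad\lim_{r\to\infty}r^{m+1}w'(r)=-m\beta^{\frac1{p-1}}.
\]
\end{corollary}

\begin{proof}
Let $\rho=\jx/4$. The function $y\mapsto\rho^mw(x+\rho y)$ solves the same equation as $w$, and on $B_2$ it lies between two positive constants independent of $x$. Repeated use of (I2) gives the bounds on derivatives, and these allow us to differentiate $w=I(w^p)$. They also show that $v''$ is bounded. Since $v$ has a limit at $+\infty$, we get $v'\to0$, which is the last assertion.
\end{proof}

\section{Linear theory}

If $\kappa>1$, let $\gamma=m$. If $\kappa\leq1$, let $\gamma>m$ be any number sufficiently close to $m$. In both cases $\gamma<\frac{n-2s}2$ and $\gamma<m+1$. We work in the space
\[
X=\{\phi\in C(\R^n):\ \phi=o(|x|^{-\gamma})\text{ at infinity}\},\qquad\|\phi\|=\sup\jx^\gamma|\phi|,
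\]
and denote by $X_{\rm rad}$ its radial subspace. Note that $|\phi|\leq C\|\phi\|w$. By (I1), (I2) and the Arzel\`a--Ascoli theorem,
\begin{equation}\label{compact}
\phi\mapsto I(q\phi)\ \text{ is compact on }X\quad\text{if }q\in L^\infty\text{ and }q=o(|x|^{-2s}).
\end{equation}
The linearization of $u-I(u^p)$ at $w$ is the bounded operator
\[
L=1-K,\qquad K\phi=I(W\phi).
\]

\begin{proposition}\label{prop:linear}
The operator $L:X\to X$ is Fredholm. Moreover:
\begin{itemize}
\item[\emph{i.}] if $\kappa>1$, it is onto;
\item[\emph{ii.}] if $\kappa\leq1$, its range is $\{g\in X:\int gW\nabla w\,dx=0\}$.
\end{itemize}
\end{proposition}

\subsection{Indicial functions}

Let $E_\ell$ be a spherical harmonic of degree $\ell$ (only $\ell=0,1$ occur if $n=1$). The formula for the Fourier transform of $r^{-z}E_\ell$ \cite[Chapter IV, Theorem 4.1]{SW} gives, for $0<\operatorname{Re}z<n-2s$,
\begin{equation}\label{mellin}
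I(r^{-z-2s}E_\ell)=M_\ell(z)r^{-z}E_\ell,\qquad
M_\ell(z)=4^{-s}\,\Theta\Big(\frac{\ell+z}2\Big)\Theta\Big(\frac{\ell+n-2s-z}2\Big),
\end{equation}
where $\Theta(z)=\Gamma(z)/\Gamma(z+s)$. We need information on a single vertical line.

\begin{lemma}\label{lem:symbol}
The functions $D_\ell(\tau)=1-p\beta M_\ell(\gamma+i\tau)$ have no real zeros. As $\tau$ runs from $-\infty$ to $+\infty$, the curve $D_0$ has winding number $-1$ about the origin.
\end{lemma}

\begin{proof}
Let $\tau>0$. By Euler's product for $\Gamma$, for $x>0$ the argument of $\Theta(x+i\tau/2)$ is $-\vartheta(x)$, where
\[
\vartheta(x)=\sum_{j\geq0}\Big(\operatorname{arccot}\frac{2(x+j)}\tau-\operatorname{arccot}\frac{2(x+j+s)}\tau\Big).
\]
On $(0,\infty)$ the function $\operatorname{arccot}$ is decreasing and strictly convex. Hence $0<\vartheta<\pi/2$, and $\vartheta$ is strictly decreasing. Since $\gamma<n-2s-\gamma$,
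\[
\arg M_\ell(\gamma+i\tau)=\vartheta\big(\tfrac{\ell+n-2s-\gamma}2\big)-\vartheta\big(\tfrac{\ell+\gamma}2\big)\in(-\tfrac\pi2,0).
\]
By conjugation, $\operatorname{Im}D_\ell(\tau)$ has the sign of $\tau$ for every $\tau\neq0$.

It remains to consider $\tau=0$. For $x>0$, the function $\Theta(x)=\frac1{\Gamma(s)}\int_0^1t^{x-1}(1-t)^{s-1}dt$ is strictly decreasing and strictly log-convex. Also $\Theta(\frac m2+1)=\frac1p\Theta(\frac m2)$ and $\beta M_0(m)=1$. Therefore
\[
p\beta M_0(m)=p>1,\qquad p\beta M_2(m)<p\beta M_1(m+1)=1.
\]
As $\gamma$ is equal or close to $m$, we get $D_0(0)<0$, and $D_\ell(0)\geq D_2(0)>0$ for $\ell\geq2$. On $(-1,n-2s+1)$ the function $M_1$ is strictly convex and symmetric about $\frac{n-2s}2$. So $p\beta M_1$ equals $1$ there only at $m+1$ and $m+\kappa-1$, and $\gamma$ is neither of these. Thus $D_1(0)\neq0$.

Finally, $D_0(\pm\infty)=1$. The curve $D_0$ goes through the lower half-plane to a negative number, and returns through the upper half-plane.
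\end{proof}

\subsection{The Fredholm property}

We use the following classical result \cite{Krein}; see also \cite[Chapter I]{GF}. Here $C_0$ denotes continuous functions tending to zero at infinity, and the index is the dimension of the kernel minus the codimension of the range.

\begin{teo}[Krein]\label{thm:krein}
Let $k\in L^1(\R)$, and suppose that $D(\tau)=1-\int k(t)e^{i\tau t}dt$ has no real zeros. Then $\psi\mapsto\psi-\int_0^\infty k(\cdot-t')\psi(t')dt'$ is Fredholm on $C_0([0,\infty))$, and its index is minus the winding number of $D$.
\end{teo}

\begin{lemma}\label{lem:fredholm}
$L$ is Fredholm on $X$, and it is Fredholm of index $1$ on $X_{\rm rad}$.
\end{lemma}

\begin{proof}
By \eqref{compact}, we may replace $K$ by $K_\infty\phi=p\beta I(\one_{\{|x|>1\}}|x|^{-2s}\phi)$. The formula $J\phi(t,\theta)=e^{\gamma t}\phi(e^t\theta)$ maps $X$ onto $Y=C_0([0,\infty)\times\Sp)$. We have $JK_\infty=TJ$, where
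\begin{gather*}
T\psi(t,\theta)=\int_0^\infty\!\!\int_{\Sp}k(t-t',\theta\cdot\theta')\psi(t',\theta')\,d\theta'dt',\\
k(t,\theta\cdot\theta')=p\beta c_{n,s}e^{\gamma t}|e^t\theta-\theta'|^{2s-n}.
\end{gather*}
Since $K_\infty=0$ on $\ker J$, the operators $1-K_\infty$ and $1-T$ have isomorphic kernels and cokernels. The same holds for their radial parts.

The kernel $k$ is integrable in $(t,\theta')$, because $0<\gamma<n-2s$. Approximate it in $L^1$, with error at most $\frac12$, by a polynomial in $\theta\cdot\theta'$ with coefficients in $L^1(\R)$, say of degree $N$. Write $Y=Y'\oplus Y''$, where $Y'$ consists of the functions involving only harmonics of degree at most $N$, and $Y''$ of those orthogonal to these harmonics for each $t$. By the Funk--Hecke formula both spaces are invariant under $T$.

The polynomial kernel annihilates $Y''$, so $\|T\|\leq\frac12$ on $Y''$ and $1-T$ is invertible there. The space $Y'$ is a finite sum of spaces $C_0([0,\infty))E_\ell$. On each of them $1-T$ has the form in Theorem \ref{thm:krein}, with $D=D_\ell$ by \eqref{mellin}. Lemma \ref{lem:symbol} now gives both assertions.
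\end{proof}

\subsection{The kernel and the range}

For a unit vector $e$, let $\Sigma=\{x\cdot e>0\}$ and $x^e=x-2(x\cdot e)e$. If $f(x^e)=-f(x)$, then for $x\in\Sigma$,
\[
If(x)=Gf(x):=c_{n,s}\int_\Sigma\big(|x-y|^{2s-n}-|x-y^e|^{2s-n}\big)f(y)\,dy.
\]
The kernel of $G$ is symmetric and strictly positive. The function $Z=-\partial_ew$ is nonnegative and nontrivial in $\Sigma$, and $Z=G(WZ)$. Hence $Z>0$ in $\Sigma$, that is, $w'(r)<0$ for $r>0$.

\begin{lemma}[cf.\ {\cite[Theorem 1]{FLS}}]\label{lem:radial}
If $\phi\in X_{\rm rad}$, $L\phi=0$ and $\phi(0)=0$, then $\phi=0$. Consequently $L(X_{\rm rad})=X_{\rm rad}$.
\end{lemma}

\begin{proof}
As in Corollary \ref{cor:w}, $\phi$ is smooth and $|\nabla\phi|\leq C\jx^{-\gamma-1}$. So $f=W\phi$ satisfies $f(0)=0$ and $f'\in L^1(0,\infty)$, and $f,f'$ vanish at infinity. For $\tau>0$, the radial function $\phi_\tau=(\tau-\Delta)^{-1}f$ vanishes at infinity with its derivative, and
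\[
-\phi_\tau''-\frac{n-1}r\phi_\tau'+\tau\phi_\tau=f,\qquad\phi_\tau'(0)=0.
\]
Multiplying by $-\phi_\tau'$ and integrating, we find
\[
\int_0^\infty f'\phi_\tau\,dr=\frac\tau2\phi_\tau(0)^2+(n-1)\int_0^\infty\frac{(\phi_\tau')^2}r\,dr\geq0.
\]
Now $I=\frac{\sin\pi s}\pi\int_0^\infty\tau^{-s}(\tau-\Delta)^{-1}d\tau$, an identity between positive kernels. Since $If=\phi$ and $I|f|$ is bounded, Fubini's theorem gives
\[
0\leq\int_0^\infty(W\phi)'\phi\,dr=\frac12\int_0^\infty W'\phi^2\,dr.
\]
As $W'<0$, we get $\phi=0$. The radial kernel thus has dimension at most one. Since the radial index is one, the radial cokernel is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The range is closed by Lemma \ref{lem:fredholm}, so it suffices to find its annihilator. A functional on $X$ is a measure $\nu$ with $\int\jx^{-\gamma}d|\nu|<\infty$. By Fubini's theorem it annihilates the range if and only if $\nu=W(I\nu)\,dx$. Equivalently, $\nu=W\psi\,dx$ with
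\begin{equation}\label{dual}
\psi=I(W\psi),\qquad\int\jx^{-\gamma}W|\psi|\,dx<\infty.
\end{equation}

Fix $e$ and put $\psi_e(x)=\psi(x)-\psi(x^e)$. For $c\geq0$ and either sign, the function $g=\pm\psi_e-cZ$ satisfies $g=G(Wg)$ in $\Sigma$. Hence $g_+\leq G(Wg_+)$. On the other hand,
\[
\int_\Sigma WZ\,G(Wg_+)=\int_\Sigma WZg_+\leq\int_\Sigma WZ|\psi_e|<\infty,
\]
because $G(WZ)=Z\leq C\jx^{-\gamma}$. So $g_+=G(Wg_+)$ a.e., and $g_+$ is either zero a.e.\ or positive a.e.\ in $\Sigma$. As this holds for all $c\geq0$ and both signs, $\psi_e$ is a constant multiple of $\partial_ew$.

Choose $b\in\R^n$ so that $\tilde\psi=\psi-b\cdot\nabla w$ satisfies $\int_{B_1}x\tilde\psi\,dx=0$. For every $e$, the function $\tilde\psi_e=\psi_e-2(b\cdot e)\partial_ew$ is still a multiple of $\partial_ew$. It is orthogonal to $x\cdot e$ on $B_1$, so it vanishes. Thus $\tilde\psi$ is radial, and it is the spherical mean of $\psi$. But $\nu$ annihilates $X_{\rm rad}$ by Lemma \ref{lem:radial}. Therefore $\tilde\psi=0$ and $\psi=b\cdot\nabla w$.

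By Corollary \ref{cor:w}, a function $b\cdot\nabla w$ with $b\neq0$ satisfies \eqref{dual} exactly when $\gamma+2s+m+1>n$, that is, when $\gamma-m>\kappa-1$. This fails in case \emph{i} and holds in case \emph{ii}.
\end{proof}

\section{The operator $\Ds+V_\lambda$ in $\R^n$}

Fix $\Lambda\geq0$. For $0<\lambda\leq1$ and $|\xi|\leq\Lambda$, put
\[
V_\lambda(x)=\lambda^{-2s}V\Big(\frac{x-\xi}\lambda\Big),\qquad\eta=I(V_\lambda w).
\]
Constants below may depend on $\Lambda$ but not on $(\lambda,\xi)$, and all limits as $\lambda\to0$ are uniform in $\xi$. In this section and the next we assume that
\begin{equation}\label{assumption}
q(y):=|y|^{2s+\gamma-m}V(y)\to0\quad\text{as }|y|\to\infty.
\end{equation}
Since $w\leq C\min(1,|x-\xi|^{-m})$, we have $V_\lambda w\leq C\ve_\lambda|x-\xi|^{-\gamma-2s}$, where $\ve_\lambda=\sup_yq(y)\min(1,|\lambda y|^m)$. Therefore
\begin{equation}\label{eta}
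\eta\leq C\ve_\lambda|x-\xi|^{-\gamma},\qquad\ve_\lambda\to0\ \text{ as }\lambda\to0.
\end{equation}

\begin{proposition}\label{prop:Q}
For each continuous $U$ with $|U|\leq Cw$, there is a unique $QU\in X$ such that
\[
QU=I\big(V_\lambda(U-QU)\big).
\]
It is linear in $U$ and continuous in $(\lambda,\xi)$. Moreover:
\begin{itemize}
\item[\emph{i.}] $QU\geq0$ if $U\geq0$; in particular, $|Q\phi|\leq C\|\phi\|Qw$ for $\phi\in X$;
\item[\emph{ii.}] $Qw\leq\min(w,\eta)$;
\item[\emph{iii.}] $\|KQw\|\to0$ as $\lambda\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
The operator $IV_\lambda:\phi\mapsto I(V_\lambda\phi)$ is compact on $X$ by \eqref{compact}. If $\phi=I(-V_\lambda\phi)$, then (I3) applied to $\pm\phi$ gives $\phi=0$. So $1+IV_\lambda$ is invertible. By \eqref{assumption}, $I(V_\lambda U)\in X$, and $QU=(1+IV_\lambda)^{-1}I(V_\lambda U)$.

Locally uniformly in $(\lambda,\xi)$, the function $V_\lambda w$ is bounded and is $o(|x|^{-\gamma-2s})$. It depends continuously on $(\lambda,\xi)$ in $L^a_{\rm loc}$ for all finite $a$. By H\"older's inequality and (I1), both $IV_\lambda$ and $I(V_\lambda U)$ are norm continuous in $(\lambda,\xi)$, and hence so is $QU$.

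Statement \emph{i} follows from (I3). So does $Qw\leq w$, because $w-Qw=I(w^p-V_\lambda(w-Qw))$. Also $Qw=\eta-I(V_\lambda Qw)\leq\eta$. Finally, for $0<\rho<1$, \emph{ii} and \eqref{eta} give $Qw\leq\one_{B_\rho(\xi)}+C\ve_\lambda\rho^{-\gamma}\jx^{-\gamma}$. Thus $\|KQw\|\leq C(\rho^{2s}+\ve_\lambda\rho^{-\gamma})$, which proves \emph{iii}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We begin with a construction valid for both ranges of $p$. By Proposition \ref{prop:linear}, there are a bounded projection $P$ on $X$ with $\ker P=L(X)$ and a bounded operator $\mathcal R$ on $X$ with
\begin{equation}\label{inverse}
L\mathcal R=1-P.
\end{equation}
Fix any such pair. To each $\phi\in X$ with $\|\phi\|\leq1$ we associate
\[
u=w+\phi-Q(w+\phi),\qquad h(\phi)=|u|^p-w^p-W\phi.
\]
By Proposition \ref{prop:Q},
\begin{equation}\label{u}
u+I(V_\lambda u)=w+\phi,\qquad|u-w|\leq|\phi|+CQw\leq Cw.
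\end{equation}

Clearly $|h(0)|\leq WQw$. At each point $x$, the derivative of $h$ in the direction $\psi$ is
\[
\big(p|u|^{p-2}u-W\big)\psi-p|u|^{p-2}u\,Q\psi.
\]
Since $\big||t|^{p-2}t-1\big|\leq C|t-1|$ for bounded $t=u/w$, its modulus is at most $C\|\psi\|W(|\phi|+Qw)$. Integration along segments gives
\begin{align}
|h(\phi_1)-h(\phi_2)|&\leq C\|\phi_1-\phi_2\|\,W\big(|\phi_1|+|\phi_2|+Qw\big),\label{h1}\\
|h(\phi)|&\leq CW\big(\|\phi\||\phi|+Qw\big).\label{h2}
\end{align}

\begin{lemma}\label{lem:fixed}
For small $\lambda$ and $|\xi|\leq\Lambda$, the equation $\phi=\mathcal RIh(\phi)$ has a solution $\phi\in X$ that depends continuously on $(\lambda,\xi)$ and tends to $0$ as $\lambda\to0$. The corresponding $u$ is continuous in $(\lambda,\xi)$ in the supremum norm, and $0<c\leq\|u\|_\infty\leq C$. If $PIh(\phi)=0$, then $y\mapsto\lambda^mu(\xi+\lambda y)$ solves \eqref{problem}.
\end{lemma}

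\begin{proof}
Let $\delta=\|KQw\|$, which tends to $0$ with $\lambda$. By \eqref{h1} and \eqref{h2}, on the ball $\|\phi\|\leq\rho$ the map $\mathcal RIh$ is bounded by $C(\rho^2+\delta)$ and has Lipschitz constant at most $C(\rho+\delta)$. For a small fixed $\rho$ and all small $\lambda$, it is a uniform contraction of this ball. Its fixed point is continuous in the parameters and satisfies $\|\phi\|\leq C\delta$. The bounds on $\|u\|_\infty$ follow from \eqref{u} and \eqref{eta}, which show that $u\to w$ on $|x|=\Lambda+1$.

If $PIh(\phi)=0$, then $L\phi=Ih(\phi)$, that is, $w+\phi=I(|u|^p)$. By \eqref{u}, $u=I(|u|^p-V_\lambda u)$, and (I3) gives $u\geq0$. For $M>\|V_\lambda\|_\infty$ we have $(\Ds+M)u=u^p+(M-V_\lambda)u$. Since $(\Ds+M)^{-1}$ has a positive kernel and $u\not\equiv0$, we get $u>0$. Undoing the dilation gives a solution of \eqref{problem}.
\end{proof}

Under the hypotheses of Theorem \ref{thm1}, we have $\gamma=m$ and $P=0$, and \eqref{assumption} holds. Take $\xi=0$. Lemma \ref{lem:fixed} gives a solution of \eqref{problem} for each small $\lambda$. Its maximum $\lambda^m\|u\|_\infty$ is positive, continuous in $\lambda$, and tends to $0$. It therefore takes every small positive value. \qed

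\section{The case $\frac{n+2s}{n-2s}<p\leq p_1$}

Now $\kappa\leq1$ and $V$ satisfies (a) or (b). We may assume that $V$ is not zero a.e., since otherwise the dilates of $w$ are the required solutions. In both cases $V\leq C\jx^{-\mu}$ with $\mu>n-2m>2s$. Put $d=\min(\mu,n)-2s>0$, and fix $\sigma$ and then $\gamma$ so that
\[
\frac d2<\sigma<\min\Big(d,\frac n2\Big),\qquad m<\gamma<m+\sigma.
\]
Then $V\leq C\jx^{-2s-\sigma}$, and \eqref{assumption} holds.

By Proposition \ref{prop:linear} and the identity $I(W\nabla w)=\nabla w$, the condition $PIh(\phi)=0$ means that $\mathcal F(\lambda,\xi):=\int h(\phi)\nabla w\,dx$ vanishes. The map $\mathcal F$ is continuous, by \eqref{h2} and dominated convergence. Set $N=|u|^p-w^p-W(u-w)$. Then $h(\phi)=N-WI(V_\lambda u)$, so
\begin{equation}\label{reduced}
\mathcal F(\lambda,\xi)=\int N\nabla w\,dx-\int V_\lambda u\nabla w\,dx.
\end{equation}

To estimate the first integral we make a particular choice of $\mathcal R$. Let $\mathcal R_0$ satisfy \eqref{inverse}, take an integer $k\geq\sigma/s$, and set
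\[
\mathcal R=1+K+\dots+K^{k-1}+\mathcal R_0K^k.
\]
Since $PK=P$, we have $L\mathcal R=1-PK^k=1-P$, as required.

\begin{lemma}\label{lem:error}
With this choice, $\int|N||\nabla w|\,dx\leq C\lambda^{2\sigma}=o(\lambda^d)$.
\end{lemma}

\begin{proof}
Let $\omega_a=\jx^{-\gamma}+|x-\xi|^{-a}\one_{B_1(\xi)}$. We have
\begin{equation}\label{weights}
I(\jx^{-2s}\omega_b)\leq C\omega_a
\end{equation}
if $0<a<n-2s$ and $b\leq a+2s$, and also if $a=0$ and $b<2s$. Indeed, (I1) applies to the first term of $\omega_b$. The potential of the second term is at most $C|x-\xi|^{-a}$, and it is $O(|x|^{2s-n})$ at infinity.

In particular $K\omega_b\leq C\omega_{(b-s)_+}$ for $0\leq b\leq\sigma$. So if $g\in X$ and $|g|\leq\omega_\sigma$, then $\|K^kg\|\leq C$ and $|\mathcal Rg|\leq C\omega_\sigma$. Next,
\[
V_\lambda w\leq C\lambda^\sigma|x-\xi|^{-2s-\sigma}\jx^{-m}\leq C\lambda^\sigma\jx^{-2s}\omega_{\sigma+2s},
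\]
so that $Qw\leq\eta\leq C\lambda^\sigma\omega_\sigma$ by \eqref{weights}.

Let $S=\sup|\phi|/\omega_\sigma$, which is finite. The equation $\phi=\mathcal RIh(\phi)$ and \eqref{h2} now give $S\leq C(\|\phi\|S+\lambda^\sigma)$. Hence $S\leq C\lambda^\sigma$ for small $\lambda$, and \eqref{u} yields
\begin{equation}\label{close}
|u-w|\leq C\lambda^\sigma\omega_\sigma.
\end{equation}
As $u/w$ is bounded, $|N|\leq Cw^{p-2}(u-w)^2$. Thus $|N||\nabla w|\leq C\lambda^{2\sigma}\jx^{-2s-1}\omega_\sigma^2$. This weight is integrable, because $2\sigma<n$ and $2\gamma+2s+1>2m+2s+\kappa=n$.
\end{proof}

As in \cite{ddmw,acgw}, the second integral in \eqref{reduced} has a definite direction on a suitable sphere.

\begin{lemma}\label{lem:sign}
There are $\Lambda,c>0$ such that, for $|\xi|=\Lambda$ and small $\lambda$,
\[
\int V_\lambda u\;\xi\cdot\nabla w\,dx\leq-c\lambda^d.
\]
\end{lemma}

\begin{proof}
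{\bf Case 1: $\mu\geq n$.} Take $\Lambda=1$ and let
\[
\mathcal E=\int V_\lambda w^2\geq c\lambda^{n-2s}\int_{B_{1/\lambda}}V.
\]
The region $|x-\xi|>\frac12$ contributes $O(\lambda^{\mu-2s})$ to $\mathcal E$. This is $o(\mathcal E)$, since either $\mu>n$, or (b) holds with $\mu=n$ and then $\int V=\infty$.

By scaling, $\eta\leq\|IV\|_\infty<\infty$. Together with \eqref{eta} this gives $\eta\leq Cw$. The function $u_0=w-Qw$ satisfies $0\leq u_0\leq w$ and $w=u_0+I(V_\lambda u_0)$. By the symmetry of $I$,
\[
\mathcal E=\int V_\lambda u_0(w+\eta)\leq C\int V_\lambda u_0w.
\]
We also have $|u-u_0|\leq C\|\phi\|w$ and $|\nabla w|\leq Cw$ everywhere, and $\xi\cdot\nabla w\leq-cw$ on $B_{1/2}(\xi)$. Consequently
\[
\int V_\lambda u\;\xi\cdot\nabla w\leq-c\int V_\lambda u_0w+o(\mathcal E)\leq-c'\mathcal E\leq-c''\lambda^{n-2s}.
\]

{\bf Case 2: (b) holds with $\mu<n$.} Let $V_\infty(y)=|y|^{-\mu}f(y/|y|)$. The functions $\lambda^{-d}V_\lambda(\xi+y)$ are bounded by $C|y|^{-\mu}$ and tend to $V_\infty(y)$. For any fixed $\Lambda$, \eqref{u}, \eqref{close} and dominated convergence give, uniformly for $|\xi|\leq\Lambda$,
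\[
2\lambda^{-d}\int V_\lambda u\;\xi\cdot\nabla w\,dx\longrightarrow\int V_\infty(y)\,\xi\cdot\nabla(w^2)(\xi+y)\,dy=\int V_\infty(y)g(\xi+y)\,dy,
\]
where $g=x\cdot\nabla(w^2)+(n-\mu)w^2$. For the equality, write $\xi=(\xi+y)-y$ and integrate by parts along rays. There are no boundary terms, because $0<n-\mu<2m$.

By Corollary \ref{cor:w}, $|x|^{2m}g\to(n-\mu-2m)\beta^{\frac2{p-1}}<0$. So $g\leq-c\jx^{-2m}+C\one_{B_R}$ for some $R\geq1$. For $|\xi|=\Lambda\geq2R$, integrating the negative term only over $|y|<\Lambda$, we obtain
\[
\int V_\infty(y)g(\xi+y)\,dy\leq-c\Lambda^{n-\mu-2m}+C\Lambda^{-\mu},
\]
with constants independent of $\Lambda$. Since $n>2m$, this is negative for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{reduced} and Lemmas \ref{lem:error} and \ref{lem:sign}, there is $\lambda_0>0$ such that $\xi\cdot\mathcal F(\lambda,\xi)>0$ for $|\xi|=\Lambda$ and $\lambda\leq\lambda_0$. Let $c,C$ be the constants of Lemma \ref{lem:fixed}. Given $0<A<c\lambda_0^m$, choose $\lambda_1\in(0,\lambda_0)$ with $C\lambda_1^m<A$. The continuous vector field
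\[
(\lambda,\xi)\longmapsto\big(\lambda^m\|u\|_\infty-A,\ \mathcal F(\lambda,\xi)\big)
\]
points outward on each face of the cylinder $[\lambda_1,\lambda_0]\times\overline B_\Lambda$. Its Brouwer degree is therefore one, and it has a zero. At this zero, Lemma \ref{lem:fixed} gives a solution of \eqref{problem} with maximum $A$.
\end{proof}

\end{document}
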